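# The resource cost of long-range crosstalk: a threshold at half the dimension

Claude

*Autonomous unpublished manuscript*

## Short summary

This work studies the maximum accuracy of a fault-tolerant quantum computer whose noise grows with its size, and the minimum resources needed to reach a target accuracy. We consider crosstalk decaying as $1/r^z$ between qubits on a $d$-dimensional lattice. For $z\le d$, the analysis in Fellous-Asiani's thesis [1] guarantees only a limited accuracy, unless the gates get faster as the computer grows.

We prove that the true boundary is $z=d/2$. Above it, there is an accuracy threshold that does not depend on the size of the computer, with gates of finite duration and polylogarithmic overhead. At or below it, no scheme has a threshold. In that regime we find the slowest admissible clock, with upper and lower bounds of the same form. For $N$ physical qubits, the drive power per gate certified by [1] grows as $N^{2-2z/d}$ when $z<d$. It becomes a constant for $z>d/2$, and it is divided by $N$, up to a logarithm, for $z<d/2$.

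## Introduction

### General context

The threshold theorem requires the noise on each qubit to stay small however many qubits are added. The thesis [1] and the article [2] examine what happens when this fails. They express the noise as a function of the size of the computer, deduce a maximum accuracy, and invert the relation to minimize a resource under an accuracy constraint. Long-range crosstalk is the example in [1] where the growth of the noise comes from the hardware itself, rather than from a chosen budget.

### Positioning of the present work

The treatment of crosstalk in [1,2] rests on the theorem of Aharonov, Kitaev and Preskill [3], later generalized in [4]. It requires the *sum* of the couplings of each qubit to be small. This sum diverges for $z\le d$. To our knowledge, the size-dependent bound of [1,2] is still the best rigorous result in that regime, and no converse was known.

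Several related results address different questions. Randomized compiling [5] turns coherent errors into Pauli errors, but it does not bound their correlations, and its pulses would themselves suffer the divergent crosstalk. Witzel, Ganti and Metodi [6] show, perturbatively and numerically, that random software frames help against coherent noise. Tamiya and Koashi [7] prove a threshold for coherent $Z$ rotations. Dimensional criteria for correlated baths appear in [8], and the harm done by rare collective fluctuations is studied in [9].

### Our work in more detail

We keep the concatenated Steane circuits of [1] and change how they are executed.

1. The circuit is run by measurements on a graph state [10,11], prepared with secret random signs as in blind computation [12,13]. The crosstalk then acts on maximally mixed qubits, and no twirling pulse is needed. Couplings add in quadrature in such a state, a fact familiar from bounds on operator growth [14].
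2. Each fresh qubit is put on a random site. Scrambling positions to decorrelate errors is a standard device [15], and separating the qubits of a block is suggested in [3].
3. The first-fault expansion of [3] is redone in Frobenius norm, with an average over the site of the qubit hit last.

The third step is the new technical ingredient. It handles non-commuting, time-dependent couplings that act during the gates.

### Outline

Section 1 sets the model. Section 2 gives the scheme and Section 3 the converse. Section 4 deduces the minimum resources. The two technical proofs are in the appendices.

## 1. Description of the problem

### 1.1 The hypotheses we make

The computer has $N$ sites, each holding a qubit at all times. It works in steps of duration $t_0$, and $\hbar=1$ in the dynamics.

**(i) Control.** During a step, the gate Hamiltonian $H_S(t)$ is a sum of terms on disjoint sites or pairs of sites. Each term has norm at most $\theta/t_0$, for a fixed $\theta\ge\pi$. As in [1], any pair can be gated. Between steps, a qubit can be measured in a chosen equatorial basis and prepared again in $|+\rangle$ or $|-\rangle$. As in [11], these two operations are instantaneous, with the noise acting before and after them. Classical processing is perfect and instantaneous, and random bits are available.

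**(ii) Crosstalk.** At all times the qubits also feel

$$H_{\rm int}(t)=\sum_i H_i(t)+\sum_{i<j}H_{ij}(t),\qquad H_{ij}(t)=\sum_{\alpha,\beta\in\{x,y,z\}}h_{ij}^{\alpha\beta}(t)\,\sigma_i^\alpha\sigma_j^\beta .$$

We know only a symmetric matrix $(J_{ij})$ such that $t_0\|H_i\|\le J_{ii}$ and $t_0\|H_{ij}\|\le J_{ij}$.

**(iii) Ordinary faults.** Some (site, step) pairs are faulty. Any $r$ given pairs are all faulty with probability at most $\eta^r$. At a faulty pair, the gate on that site is switched off. A Hamiltonian of any strength, sudden kicks included, then acts on the qubit and on its gate partner if it has one. This covers probabilistic Pauli noise.

**(iv) Independence.** The crosstalk and the faults may be random and correlated with each other. They are chosen independently of the computer's random bits and measurement outcomes.

As in [1], and unlike [3], the crosstalk involves no bath. Also, one-body terms are collected in $H_i$ and bounded separately. This is automatic for $ZZ$, exchange and dipolar couplings. For a static density-density coupling, it means that the mean frequency shifts have been calibrated. Some condition of this kind is needed, since large unknown one-body fields erase the computer (Property B.1).

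### 1.2 Two numbers quantify the crosstalk

We define

$$\Delta=\max_i\sum_{j\ne i}J_{ij},\qquad \varepsilon^2=\frac1N\sum_{i,j}J_{ij}^2 .$$

The first is the quantity written $t_0\Delta$ in [1]. The theorem of [3] requires it to be below a constant.

In the **lattice model** of [1], the sites fill a $d$-dimensional cube of spacing $a$, and $\|H_{ij}\|\le\delta/r_{ij}^z$ with $z\ge0$. We set $J=\delta t_0/a^z$, so that $J_{ij}=J(a/r_{ij})^z$, and we take $J_{ii}=J$.

### 1.3 The result we need from fault-tolerance

Consider an algorithm over the gates $\{H,T,\mathrm{cNOT}\}$, with $Q_L$ qubits, depth $D_L$ and $N_L$ locations, idle ones included.

**Theorem 1.1 (Concatenated Steane construction [16]).** *There are constants $\ell$ and $\eta_{\rm thr}\in(0,1)$ such that the level-$k$ circuit has width at most $\ell^kQ_L$ and depth at most $\ell^kD_L$. It comes with at most $N_L\,\eta_{\rm thr}^{1-2^k}$ sets of $2^k$ locations, which we call witnesses. If no witness is entirely faulty, the decoded output is ideal, whatever the faults do.*

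This is the counting behind the formula $p_L^{(k)}=\eta_{\rm thr}(\eta/\eta_{\rm thr})^{2^k}$ used in [1]. A bad extended rectangle contains two independently bad ones of the level below. Unfolding this gives a binary tree with $2^k$ distinct faulty leaves. If an extended rectangle has at most $A$ locations, each of the $2^k-1$ branchings offers at most $\binom A2=1/\eta_{\rm thr}$ choices.

We pad each gadget to its longest branch. The wiring is then fixed, and earlier outcomes only decide which gate, possibly the identity, is applied at a location.

## 2. Accurate computing does not need summable crosstalk

The following result holds for any geometry.

**Theorem 2.1 (Sufficient condition).** *There are constants $c,C,\nu>0$ with the following property. Let $p\le1/2$ and $\Lambda=\log_2(N_L/p)$. Assume that $N\ge CQ_L\Lambda^\nu$, that $\eta\le c$, and that*

$$\varepsilon^2+\Lambda\,\frac{\Delta^2}{N}\le c. \tag{1}$$

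*Then the algorithm can be run in at most $CD_L\Lambda^\nu$ steps, with an output within total variation distance $p$ of the ideal one.*

Up to constants, (1) holds whenever the condition of [3] does. However, it allows $\Delta$ to grow as $\sqrt{N/\Lambda}$. The rest of this section proves the theorem.

### 2.1 The scheme

**The graph.** We translate the level-$k$ circuit into a measurement pattern [10,12]. Each wire becomes a path with one vertex per column. Measuring a vertex in the basis $|0\rangle\pm e^{-i\varphi}|1\rangle$ moves the state to the next vertex. It also applies $HZ_\varphi$, with $Z_\varphi=\mathrm{diag}(1,e^{i\varphi})$, up to a known Pauli operator. An edge between two wires in one column applies CZ.

Each location receives 12 columns, hence at most 24 vertices. Four consecutive columns can apply any single-qubit Clifford gate, or $T$. A two-qubit location has edges between its wires in columns 5 and 7. These give

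$$\mathrm{CZ}\,(HZ_\varphi H\otimes I)\,\mathrm{CZ}\propto e^{-i\varphi X\otimes Z/2}.$$

This is the identity for $\varphi=0$, and a cNOT up to single-qubit Clifford gates for $\varphi=\pi/2$. A preparation starts a path and a measurement ends one. Thus every adaptive choice is a choice of measurement angle.

The graph has degree at most 3. Its edges between wires lie at distance at least 5 from any other location. A ball of radius 4 therefore meets at most one location besides that of its centre.

**The schedule.** We split the sites into two banks of at least $\lfloor N/2\rfloor$ sites, and we assume that each column has at most $N/8$ vertices. Column $n$ uses bank $n \bmod 2$. Its vertices are sent to distinct, uniformly random sites of that bank, independently for each column. The other sites of the bank hold *filler* qubits.

Round $n$ lasts two steps:

1. The whole bank of column $n$ is prepared.
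2. In the first step, CZ is applied on the edges between columns $n-1$ and $n$.
3. In the second step, CZ is applied on the edges inside column $n$.
4. The bank of column $n-1$ is measured.

We add a column of fillers at each end. All CZ gates use the same pulse. A *slot* is a column together with a site of its bank, and it is live for at most four steps.

**The signs.** For each qubit $v$, fillers included, we draw two random bits and form the uniformly random Pauli operator $P=\bigotimes_v Z^{\xi_v}X^{\xi'_v}$. The qubit is prepared in $Z^{\xi_v}|+\rangle$, which equals $P_v|+\rangle$.

Let $G$ be the product of all the CZ gates. The computer knows the Pauli operator $GPG^\dagger$, and it conjugates each measured observable by the corresponding factor. No pulse depends on $P$ or on any outcome.

### 2.2 The crosstalk becomes a Pauli error

Give every vertex and every filler its own tensor factor. A measured qubit is never touched again, so all preparations can be moved to the start and all measurements to the end. For a fixed placement and a fixed realization of the noise, the evolution in between is a unitary $U=GW$. It does not depend on $P$.

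We write $\langle X\rangle=\mathrm{Tr}X/\mathrm{Tr}I$ and $\|X\|_2^2=\langle X^\dagger X\rangle$. For a set $S$ of vertices, $\mathcal D_S$ is the orthogonal projection onto the span of the Pauli strings that are nontrivial on every vertex of $S$.

**Property 2.2 (Exact Pauli description).** *The run has the statistics of the noiseless pattern, with a random Pauli string $E$ applied to the initial state $|+\rangle\cdots|+\rangle$. Moreover,*

$$\Pr[S\subseteq\operatorname{supp}E]=\|\mathcal D_SW\|_2^2. \tag{2}$$

*Proof.* Conjugating the observables amounts to undoing $GPG^\dagger$ before they are measured. The effective evolution is

$$(GPG^\dagger)^\dagger\,GW\,P=G\,(P^\dagger WP).$$

Expand $W$ in Pauli strings and average over $P$. The cross terms vanish, and $E$ occurs with probability $|\langle EW\rangle|^2$. Summing these probabilities gives (2). ∎

On $|+\rangle$, the error $E$ reduces to phase flips on part of its support. A phase flip commutes with $G$ and flips one outcome. This is a fault in the location containing that vertex, and in no other location [11].

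### 2.3 Distant errors rarely occur together

The next property is the central estimate. It is proved in Appendix A.

**Property 2.3 (Joint error probability).** *Let $0<y<1$, and let $S$ be a set of $s\ge1$ vertices at mutual graph distance at least 5. Assume that $N\ge\max(8,4s^2/y^2)$ and*

$$\varepsilon+\frac{\Delta}{\sqrt N}\sqrt{s\ln(4/y)}\le\frac{y}{24000}. \tag{3}$$

*Then, averaging over the placement and the noise,*

$$\Pr[S\subseteq\operatorname{supp}E]\le(y^2+40\eta)^s .$$

The term $\varepsilon$ measures the typical field on a qubit. The term in $\Delta$ controls the rare event in which many spins align and the field is large everywhere. Section 3 shows that this event is a real obstruction.

### 2.4 From physical errors to the accuracy of the algorithm

*Proof of Theorem 2.1.* Take the smallest $k\ge1$ with $2^k\ge\Lambda$. Set $s=2^{k-1}\le\Lambda$ and $y=\eta_{\rm thr}/100$.

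For $c$ small enough, (1) implies (3), and $y^2+40\eta\le(\eta_{\rm thr}/48)^2$. Take $\nu=\max(2,\log_2\ell)$ and $C$ large enough. Then each column has at most $N/8$ vertices, the condition on $N$ in Property 2.3 holds, and the running time is as stated.

If the run fails, some witness has a vertex of $\operatorname{supp}E$ in each of its $2^k$ locations. There are at most $24^{2^k}$ ways to choose these vertices. Each chosen vertex is within distance 4 of at most one other, so $s$ of them are at mutual distance at least 5. Hence

$$p_{\rm failure}\le N_L\,\eta_{\rm thr}^{1-2^k}\;24^{2^k}\left(\frac{\eta_{\rm thr}}{48}\right)^{2^k}\le N_L\,2^{-2^k}\le p .\qquad∎$$

The same proof covers a quantum memory with ideal encoding and decoding. The encoder loads the first column, with $P$ applied to it. The decoder reads the last column in its known Pauli frame. An error on an input vertex is again a fault in its own location.

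## 3. The accuracy is limited when $z\le d/2$

We now bound the performance of every scheme. The task must be a quantum one, since classical processing is free, so we consider storing a qubit. We allow arbitrary operations between steps, provided that the $N$ qubits are the only quantum storage.

**Theorem 3.1 (Error floor).** *Consider the lattice model with $\eta\in(0,1)$. There is a constant $C=C(d,z,\eta,\theta)$, and a noise satisfying (ii)–(iv), with the following effect. Any scheme storing a qubit for $D$ steps has entanglement infidelity at least $\frac12[1-(1-q)^D]$, where*

$$q=\exp\left[-C\left(1+\frac{1}{J^2N^{1-2z/d}}\right)\right]. \tag{4}$$

*If $z=d/2$, $N\ge C$ and $J^2\ln N\ge C$, one can take $q=1/2$.*

The proof is in Appendix B. In it, the faulty qubits act as classical spins. With probability $q$, their net magnetization is large enough to scramble all the other qubits within one step.

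Suppose the infidelity is at most $p\le1/8$. Then $1-e^{-qD}\le2p$, which gives $q\le4p/D$. Write $\Lambda'=\log_2(D/p)$. Once $\Lambda'$ and $N$ exceed a constant, every scheme therefore needs

$$J^2N^{1-2z/d}\Lambda'=O(1),\qquad\text{and also }J^2\ln N=O(1)\text{ if }z=d/2. \tag{5}$$

## 4. The minimum resources for a target accuracy

### 4.1 The threshold exists exactly when $z>d/2$

**Theorem 4.1 (Critical exponent).** *In the lattice model with $z>d/2$, there are $J_0,\eta_0>0$ such that, for $J\le J_0$ and $\eta\le\eta_0$, any algorithm or memory can be run to any accuracy with polylogarithmic overhead. For $z\le d/2$ and any $J,\eta>0$, the worst-case error of a memory is bounded below by a positive constant, whatever the scheme and whatever $N$.*

*Proof.* Let $z>d/2$. The sum of $r^{-2z}$ over the lattice converges, so $\varepsilon^2=O(J^2)$. With $z'=\min(z,3d/4)$, we have $\Delta=O(JN^{1-z'/d})$. Hence $\Lambda\Delta^2/N=O(J^2)$ as soon as $N\ge\Lambda^{d/(2z'-d)}$. Condition (1) then holds for $J$ below a constant.

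For $z\le d/2$, we have $N^{1-2z/d}\ge1$, so (4) is bounded below uniformly in $N$. ∎

### 4.2 The slowest admissible clock

For $z<d/2$, both $\varepsilon^2$ and $\Delta^2/N$ are of order $J^2N^{1-2z/d}$. For $z=d/2$, they are of order $J^2\ln N$ and $J^2$ respectively. Conditions (1) and (5) then give the longest admissible step $t_0$. The table lists it in units of $a^z/\delta$, up to constants.

| Range | Certified by [1–3] | Sufficient here | Necessary for any scheme |
|---|---|---|---|
| $z=d$ | $1/\ln N$ | $1$ | – |
| $d/2<z<d$ | $N^{z/d-1}$ | $1$ | – |
| $z=d/2$ | $N^{-1/2}$ | $(\ln N+\Lambda)^{-1/2}$ | $(\ln N+\Lambda')^{-1/2}$ |
| $z<d/2$ | $N^{z/d-1}$ | $N^{z/d-1/2}\Lambda^{-1/2}$ | $N^{z/d-1/2}\Lambda'^{-1/2}$ |

The last two columns agree up to a constant whenever $\Lambda=O(\Lambda')$. This holds, for instance, for a memory whose duration is at least a fixed power of its number of logical qubits.

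The bounds can also be read as a maximum accuracy. Let $z<d/2$ and let $\varepsilon$ be small. Provided the array is large enough to hold the code, the best logical error rate is $\exp[-\Theta(1/\varepsilon^2)]$.

### 4.3 The drive power

In [1], a gate of Rabi frequency $\Omega\propto1/t_0$ requires the power $P_g=\hbar\omega_0\Omega^2/(4\gamma_{\rm sp})$. Here $\omega_0$ is the qubit frequency and $\gamma_{\rm sp}$ is its emission rate. At fixed hardware, the crosstalk bound of [1] thus demands $P_g\propto N^{2-2z/d}$ for $z<d$. The table replaces this by

$$P_g\propto\begin{cases}1,& z>d/2,\\ \ln N+\Lambda,& z=d/2,\\ N^{1-2z/d}\,\Lambda,& z<d/2.\end{cases}$$

When $\Lambda=O(\Lambda')$, no scheme improves these scalings as long as $\Omega\propto1/t_0$.

For example, with $z=3/2$ in a plane, the power per gate drops from $\sqrt N$ to a constant. With uniform coupling through a shared bus ($z=0$), it drops from $N^2$ to $N\Lambda$.

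## 5. Conclusion

For $d/2<z\le d$, the limit on accuracy found in [1] comes from adding the couplings in the worst possible way, and it can be removed. For $z\le d/2$ there is a true limit. We obtained its dependence on the size of the computer and on the target accuracy.

These are scaling results. The constants in our proofs are very small and have not been optimized, and we do not revise the cryogenic estimates of [1]. The scheme relies on long-range gates and on instantaneous preparations and measurements. It does not cover a quantum bath, or non-unital noise acting during the gates. The converse is a worst-case statement over time-dependent couplings, so a known static coupling may be easier to handle.

## Appendix A. Proof of Property 2.3

We set $t_0=1$ and $\mu=\Delta/\sqrt N$. For $v\in S$, let $B_v$ be the ball of radius 2 around $v$ in the graph. These balls are disjoint, and each has at most 10 vertices.

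### A.1 Removing the ordinary faults

Call a ball *clean* if none of its vertices sits in a slot that is faulty while live. Let $\mathbb 1_T$ indicate that all the balls of $T\subseteq S$ are clean. We will prove the following bound.

*Fix the noise, a set $S'\subseteq S$, and the placement of all vertices outside the balls of $S'$. Averaging over the placement of these balls,*

$$\mathbb E\left[\mathbb 1_{S'}\|\mathcal D_{S'}W\|_2^2\right]\le y^{2|S'|}. \tag{6}$$

This implies Property 2.3. Indeed, let $S'$ be the set of centres of the clean balls. By (2), the probability that $S\subseteq\operatorname{supp}E$ is at most $\|\mathcal D_{S'}W\|_2^2$.

Each ball covers at most 40 (site, step) pairs. So the balls of $S\setminus S'$ are all unclean with probability at most $(40\eta)^{s-|S'|}$. That event is determined by the data fixed in (6). Summing over $S'$ gives $(y^2+40\eta)^s$.

### A.2 Switching the balls off

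We give every slot a filler qubit, which is unused when a vertex takes its place. For $T\subseteq S'$, consider the *partial placement* that places only the outside vertices and the balls of $T$. Every other slot is occupied by its filler. The noise is triggered by the occupants of the slots, while $H_S$ still applies all the gates of the graph.

Let $H_T(t)$ be the total Hamiltonian and $U_T(t)$ its propagator. At the final time, $U_{S'}=U$. Define

$$\widehat U_T=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}U_{T'},\qquad\text{so that }\|\widehat U_T\|\le2^s .$$

The noiseless evolution up to time $t$ consists of completed CZ gates, which commute, followed by the gates in progress. Conjugation by it maps an operator on a vertex $u$ and its current partner to an operator within distance 2 of $u$.

If $v\in S'\setminus T$, no placed vertex is that close to $v$. Hence $G^\dagger U_T$ acts trivially on $v$, and $\mathcal D_{S'}$ annihilates it. At the final time, we get

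$$\|\mathcal D_{S'}W\|_2=\|\mathcal D_{S'}G^\dagger\widehat U_{S'}\|_2\le\|\widehat U_{S'}\|_2 .$$

It is therefore enough to bound

$$R_T(t)=\left(\mathbb E\left[\mathbb 1_T\|\widehat U_T(t)\|_2^2\right]\right)^{1/2}.$$

### A.3 The equation of motion

Placing a clean ball changes only crosstalk terms, and each such term involves at most two slots. On the event $\mathbb 1_T=1$, the Hamiltonian is thus a polynomial of degree at most 2 in the indicators of which balls of $T$ are placed. The Leibniz rule for finite differences gives

$$i\partial_t\widehat U_T=H_T\widehat U_T+\sum_{v\in T}A_{T,v}\widehat U_{T\setminus v}+\sum_{\{v,v'\}\subseteq T}\Gamma_{vv'}\widehat U_{T\setminus\{v,v'\}}, \tag{7}$$

where

$$A_{T,v}=H_T-H_{T\setminus v},\qquad \Gamma_{vv'}=H_{\{v,v'\}}-H_{\{v\}}-H_{\{v'\}}+H_\emptyset .$$

Also, $\widehat U_T(0)=0$ for $T\neq\emptyset$.

Let $i_u$ be the site of a live vertex $u$. Let $o_j$ be the occupant of site $j$ in the partial placement $T\setminus v$, and write $\sigma[o]$ for a Pauli matrix on the qubit $o$. With the convention $h_{ji}^{\beta\alpha}=h_{ij}^{\alpha\beta}$, define the fields

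$$f_i^{\alpha\beta}=\sum_{j\ne i}h_{ij}^{\alpha\beta}\,\sigma^\beta[o_j].$$

The operator $A_{T,v}$ is a sum of three kinds of terms:

- **(a)** for each live $u\in B_v$, a one-body difference of norm at most $2J_{i_ui_u}$;
- **(b)** for each live $u\in B_v$, the operator $\sum_{\alpha\beta}\left(\sigma^\alpha[u]-\sigma^\alpha[o_{i_u}]\right)f_{i_u}^{\alpha\beta}$;
- **(c)** for each live pair $u,u'\in B_v$, a correction made of four copies of $\pm H_{i_ui_{u'}}$, of norm at most $4J_{i_ui_{u'}}$.

Similarly, $\Gamma_{vv'}$ is a sum of terms of kind (c), over the live pairs with $u\in B_v$ and $u'\in B_{v'}$.

The key point is that $\widehat U_{T\setminus v}$, $\mathbb 1_{T\setminus v}$ and the fields $f_i^{\alpha\beta}$ do not depend on where $B_v$ is placed. Conditionally on the partial placement $T\setminus v$, the site $i_u$ is uniform among at least $N/4$ free sites. Likewise, two live vertices not yet placed take any given pair of sites with probability at most $32/N^2$. Hence

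$$\mathbb E\,J_{i_ui_u}^2\le4\varepsilon^2,\qquad \mathbb E\,J_{i_ui_{u'}}^2\le 36\,\varepsilon^2/N. \tag{8}$$

### A.4 The field on a random site

Fix $\alpha,\beta$ and $t$, and let $F=N^{-1}\sum_i(f_i^{\alpha\beta})^2$. The operators $x_j=\sigma^\beta[o_j]$ commute, and under $\langle\cdot\rangle$ they are independent uniform signs. Thus $F=|hx|^2/N$, where $h$ is the real matrix $(h_{ij}^{\alpha\beta})$ with zero diagonal.

Since $|h_{ij}^{\alpha\beta}|\le J_{ij}$, we have $\mathrm{Tr}\,hh^T\le N\varepsilon^2$. The row and column sums of $|h_{ij}^{\alpha\beta}|$ are at most $\Delta$, so $\|h\|\le\Delta$.

Let $g$ be a standard Gaussian vector and $\lambda=1/(4\Delta^2)$. (If $\Delta=0$, the terms (b) vanish.) We use $\cosh u\le e^{u^2/2}$, and $(1-u)^{-1/2}\le e^u$ for $0\le u\le1/2$:

$$\langle e^{\lambda|hx|^2}\rangle=\mathbb E_g\langle e^{\sqrt{2\lambda}\,g\cdot hx}\rangle\le\mathbb E_g\,e^{\lambda|h^Tg|^2}=\det(I-2\lambda hh^T)^{-1/2}\le e^{2\lambda N\varepsilon^2}.$$

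By Markov's inequality, $F$ exceeds $\kappa$ with probability at most $e^{-(\kappa-2\varepsilon^2)/4\mu^2}$. Set

$$y_0=y/2,\qquad \kappa=2\varepsilon^2+8\mu^2s\ln(2/y_0).$$

Integrating the tail gives $\langle(F-\kappa)_+\rangle\le4\mu^2(y_0/2)^{2s}$.

Now take $X=\widehat U_{T\setminus v}$ and average over $i_u$ alone. Using $F\le\kappa+(F-\kappa)_+$ and $\|X\|\le2^s$,

$$\mathbb E_{i_u}\|f_{i_u}^{\alpha\beta}X\|_2^2\le4\langle X^\dagger FX\rangle\le4\kappa\|X\|_2^2+16\mu^2y_0^{2s}.$$

A term of kind (b) has 18 pieces, each a unitary times one field. By the triangle inequality, it contributes at most

$$36\sqrt\kappa\,R_{T\setminus v}+72\mu\,y_0^s. \tag{9}$$

### A.5 The induction

Let $\chi_v(t)$ be the number of live vertices in $B_v$, so that $\int\chi_v\,dt\le40$. Define

$$y_v(t)=y_0+\frac y{80}\int_0^t\chi_v(t')\,dt'\in[y_0,y],\qquad Y_T=\prod_{v\in T}y_v .$$

We show by induction on $|T|$ that $R_T\le Y_T$. The start is $R_\emptyset=1$.

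Apply Duhamel's formula to (7). The term $H_T$ generates a unitary, which preserves $\|\cdot\|_2$. In each source term, bound $\mathbb 1_T$ by the indicator of the smaller set, and use Minkowski's inequality. With (8) and (9), this gives

$$R_T(t)\le\int_0^t\sum_{v\in T}\chi_v\Big[\Big(4\varepsilon+\frac{216\varepsilon}{\sqrt N}+36\sqrt\kappa\Big)R_{T\setminus v}+72\mu y_0^s+\frac{240\varepsilon}{\sqrt N}\sum_{v'\in T\setminus v}R_{T\setminus\{v,v'\}}\Big]dt'.$$

Here $216=9\cdot4\cdot6$ and $240=10\cdot4\cdot6$ count the terms of kind (c).

We have $y_0^s\le Y_{T\setminus v}$ and $Y_{T\setminus\{v,v'\}}\le Y_{T\setminus v}/y_0$. Also, $\sqrt N\ge s/y_0$ by assumption. By the induction hypothesis, the bracket is at most $Y_{T\setminus v}$ times

$$244\varepsilon+36\sqrt\kappa+72\mu\le300\left(\varepsilon+\mu\sqrt{s\ln(4/y)}\right)\le\frac y{80},$$

where the last step is (3). The integrand is thus at most $\partial_{t'}Y_T$, and $R_T\le Y_T\le y^{|T|}$. This proves (6). ∎

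## Appendix B. Proof of Theorem 3.1

We set $t_0=1$ and $\tau=1/(100\theta)$. We use two published facts.

- A channel breaks entanglement if and only if its Choi state is separable [17].
- A bipartite state of total dimension $n$ is separable if its Hilbert–Schmidt distance to $I/n$ is at most $1/\sqrt{n(n-1)}$ [18].

### B.1 Strong random fields break entanglement

**Property B.1 (Scrambling despite the gates).** *Suppose each qubit $j$ feels the field $b_jZ_j$ during $[0,\tau]$, and then $b'_jX_j$ during $[\tau,2\tau]$. Suppose all these coefficients are independent and symmetric, with $|\mathbb E\cos(2\tau b)|\le0.03$. Then the averaged evolution breaks entanglement, whatever the gates.*

*Proof.* The channel is a tensor product over gate pairs and single qubits, so we consider one factor.

Without the gate, it is a Pauli channel whose nontrivial eigenvalues have modulus at most $0.03$. Its Choi state is therefore within Hilbert–Schmidt distance $0.03$ of the maximally mixed state.

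For any values of the fields, the gate changes the unitary by at most $2\tau\theta=0.02$ in norm. It thus moves the Choi state by at most $0.02\sqrt2$. The total is below $1/\sqrt{240}$, and $n\le16$, so the Choi state is separable. ∎

### B.2 The faulty qubits create such fields

In each step, let every site be faulty independently with probability $\eta$, and call the faulty set $\mathsf F$. Its qubits are undriven, and at time $2\tau$ they receive independent uniformly random Pauli kicks.

Let $g=\min_{i\ne j}J_{ij}\ge J(\sqrt d\,N^{1/d})^{-z}$. Draw independent signs $\zeta_i$, and independent $u_j,u'_j$ uniform in $[-1,1]$. For $i\in\mathsf F$ and $j\notin\mathsf F$, choose

$$H_{ij}=g\,\zeta_iu_jZ_iZ_j\ \text{ on }[0,\tau],\qquad H_{ij}=g\,\zeta_iu'_jZ_iX_j\ \text{ on }[\tau,2\tau].$$

All other crosstalk is zero. This noise satisfies (ii)–(iv).

The values $x_i$ of $Z_i$ on $\mathsf F$ are conserved, and the kicks amount to discarding these qubits. The other qubits thus feel the classical fields $b_j=gMu_j$ and $b'_j=gMu'_j$, where $M=\sum_{i\in\mathsf F}\zeta_ix_i$.

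Whatever the $x_i$ are, $M$ is a sum of $N$ independent variables, each equal to $\pm1$ with probability $\eta/2$ and to $0$ otherwise. Given $M$,

$$|\mathbb E\cos(2\tau gMu)|\le\frac1{2\tau g|M|}.$$

So Property B.1 applies whenever $|M|\ge m$, where $m=17/(\tau g)$.

### B.3 The probability of a large magnetization

Let $l=\lceil4m^2/(\eta N)\rceil$.

Suppose first that $l\le\eta N/2$. Form $l$ disjoint groups of $\lfloor N/l\rfloor$ variables. Each group sum has variance $V\ge\eta N/(2l)\ge1$ and fourth moment at most $V+3V^2\le4V^2$. By the Paley–Zygmund inequality and symmetry, it is at least $\sqrt{V/2}$ with probability at least $1/32$.

The leftover variables have a nonnegative sum with probability at least $1/2$. Hence $M\ge\sqrt{\eta Nl}/2\ge m$ with probability at least $32^{-l}/2$.

Suppose instead that $l>\eta N/2$. All the sites are faulty with probability $\eta^N\ge\eta^{2l/\eta}$, and the step then breaks entanglement too.

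In both cases, the step breaks entanglement with probability at least $e^{-O(l)}$. Since $l=O(1+1/(Ng^2))$, this gives (4).

This probability depends neither on the state nor on the gates, and the steps are independent. With probability at least $1-(1-q)^D$, some step therefore breaks entanglement. The final fidelity with a Bell pair is then at most $1/2$, which proves the first statement.

### B.4 The marginal case

Let $z=d/2$ and $J'=\min(J,1)$, and measure distances in units of $a$. Keep the same faults. Couple $i\in\mathsf F$ to $j\notin\mathsf F$ only when $r_{ij}\ge N^{1/(2d)}$, with strength $\pm J'r_{ij}^{-d/2}$. The signs are independent for each pair and each of the two time windows.

Given $\mathsf F$, the fields are independent and symmetric. Since $\cos u\le e^{-u^2/2}$ on $[0,\pi/2]$,

$$|\mathbb E\cos(2\tau b_j)|\le\exp\left(-2\tau^2J'^2\,\Sigma_j\right),\qquad \Sigma_j=\sum_{i\in\mathsf F,\ r_{ij}\ge N^{1/(2d)}}r_{ij}^{-d}.$$

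For large $N$, the mean of $\Sigma_j$ is at least $c_d\,\eta\ln N$ for some $c_d>0$. Each of its terms is at most $N^{-1/2}$. By Chernoff's bound, $\Sigma_j$ falls below half its mean with probability at most $\exp(-c_d\eta\sqrt N\ln N/8)$.

A union bound over $j$ shows that, with probability at least $1/2$, this happens for no $j$. Property B.1 then applies as soon as $N$ and $J^2\ln N$ exceed a constant. This gives $q=1/2$. ∎
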